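\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate,bm}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{question}{Question}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[theor]{Remarks}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Uc}{\mathcal U}
\newcommand{\one}{\mathds1}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\Ld}{\operatorname{L}}
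\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\abar}{\bar{\bm a}}
\newcommand{\ahat}{\hat{\bm a}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Failure of homogenization for the 2D Euler system]{Failure of homogenization for the 2D Euler system\\in periodic porous media and lakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that 2D perfect fluid flows in periodic media do not homogenize in general. For every periodic array of regular impermeable inclusions, we construct steady unforced flows, with bounded vorticity and support in a fixed ball, whose weak limit does not solve the effective Euler system. For the lake equations with a smooth periodic depth, we prove that homogenization holds unconditionally if and only if the Jacobian of the harmonic coordinates equals the normalized depth. For all other depths, which form an open dense set, it fails even when the initial potential vorticity converges strongly: a vorticity front opens into a growing strip in which the mean flow is locked on a rational direction. The proof rests on a long-time stability estimate for two travelling fronts of a Vlasov--Poisson system that governs the flow on the scale $\sqrt\e$.
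\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We study the large-scale motion of a 2D perfect incompressible fluid through a medium of small period $\e$. The weak limits $w$ of the vorticity and $v$ of the mass flux are expected to solve
\begin{equation}\label{eq:hom}
\partial_tw+\tfrac1{b_0}\Div(wv)=g,\qquad v=\nabla^\bot s,\qquad\Div(\abar\nabla s)=w,
\end{equation}
where $\nabla^\bot=(-\partial_2,\partial_1)$, $b_0$ is the fluid mass per cell, $\abar$ is a homogenized matrix, and $g$ is the curl of the force. Duerinckx and Gloria~\cite{DG} derived this system under a hypothesis on the unknown limit: on no open set of space-time may it be a shear flow with rational direction. They did not know how to replace this by a hypothesis on the data.

For linear transport, rational directions are a classical obstruction. Neighboring streamlines have different mean speeds, and this creates memory effects in the limit~\cite{Tartar,E,HouXin}. For the Euler equations the obstruction could well have been spurious. The velocity is generated by the vorticity, so any anomalous transport should turn the flow away from the resonant direction. We prove that the opposite can happen: the anomalous transport adjusts itself so as to \emph{keep} the flow resonant, and~\eqref{eq:hom} is then false. We treat both models of~\cite{DG}:
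\begin{enumerate}[\quad(1)]
\item the Euler equations outside a periodic array of impermeable inclusions;
\item the lake equations with a periodic depth.
\end{enumerate}
The results are stated in Sections~\ref{sec:incl} and~\ref{sec:lakes}. Section~\ref{sec:mech} describes the mechanism and what remains open. We write $\T=\R/\Z$ and $Q=[0,1)^2$.

\subsection{Impermeable inclusions}\label{sec:incl}
Let $\Ic=\bigcup_nI_n$ be a periodic union of inclusions and let $\Omega_\e:=\R^2\setminus\e\overline\Ic$. We consider
\begin{equation}\label{eq:euler}
\left\{\begin{array}{ll}
\partial_tu_\e+u_\e\cdot\nabla u_\e+\nabla\pi_\e=0,\quad\Div u_\e=0,&\text{in $\Omega_\e$},\\
u_\e\cdot\nu=0,&\text{on $\partial\Omega_\e$},\\
\int_{\e\partial I_n}u_\e\cdot\nu^\bot=0,&\text{for all $n$}.
\end{array}\right.
\end{equation}
Weakly nonlinear flows were homogenized in~\cite{MP,LM}. The regimes in which the inclusions become invisible or impenetrable were identified in~\cite{BLM,LaM}. Hillairet, Lacave and Wu~\cite{HLW} obtained an effective equation for a dilute medium that stays away from the vorticity, and~\cite[Theorem~1.1]{DG} is the conditional result at fixed volume fraction recalled above.

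In this model, $b_0=|Q\setminus\Ic|$ and $\abar_{ij}=\int_Q\nabla\Phi_i\cdot\nabla\Phi_j$. Here $\Phi=(\Phi_1,\Phi_2)$ are the harmonic coordinates: $\Phi-\Id$ is periodic, and $\Phi_i$ is harmonic in $\Omega_1$, constant on each inclusion, and has zero flux through each $\partial I_n$. Our first result says that the hypothesis of~\cite{DG} cannot be dropped, whatever the medium.

\begin{theor}[Failure in every periodic porous medium]\label{th:incl}
Let $\Ic$ be a nonempty $\Z^2$-periodic, locally finite union of bounded connected open sets of class $C^{1,1}$ with disjoint closures, such that $\Omega_1$ is connected. Then there exist a sequence $\e\downarrow0$ and time-independent solutions $u_\e$ of~\eqref{eq:euler}, supported in a fixed ball, with
\[\sup_\e\big(\|u_\e\|_{\Ld^2(\Omega_\e)}+\|\curl u_\e\|_{\Ld^\infty(\Omega_\e)}\big)<\infty,\]
such that $u_\e\one_{\Omega_\e}\rightharpoonup v$, $(\curl u_\e)\one_{\Omega_\e}\rightharpoonup w$, and
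\[\Div(wv)\ne0.\]
In particular, the limit does not solve~\eqref{eq:hom} with $g=0$.
\end{theor}

The limiting stream function solves an obstacle problem under a pyramid with rational faces. Such pinning on rational facets is familiar for interfaces in periodic media, see e.g.~\cite{Feldman}. In Theorem~\ref{th:incl} the vorticities oscillate on the scale $\e$, as the assumptions of~\cite{DG} allow. One may therefore hope that strong convergence of the data restores homogenization. For lakes we show that it does not.

\subsection{The lake equations}\label{sec:lakes}
Let $b$ be a smooth positive periodic function, normalized by $b_0=\int_Qb=1$, and consider
\begin{equation}\label{eq:lake}
\partial_tu_\e+u_\e\cdot\nabla u_\e+\nabla\pi_\e=f_\e,\qquad\Div(b(\tfrac\cdot\e)u_\e)=0.
\end{equation}
We set $v_\e:=b(\frac\cdot\e)u_\e$, $w_\e:=\curl u_\e$ and $g_\e:=\curl f_\e$. If $g_\e=0$, the flow transports the potential vorticity $q_\e:=w_\e/b(\frac\cdot\e)$. The Cauchy theory is found in~\cite{LOT}, the weakly nonlinear limit in~\cite{BGV}, and conditional homogenization in~\cite[Theorem~1.3]{DG}. The harmonic coordinates now solve $\Div(b^{-1}\nabla\Phi_i)=0$, and $\abar_{ij}=\int_Qb^{-1}\nabla\Phi_i\cdot\nabla\Phi_j$. The following is our main result.

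\begin{theor}[Dichotomy for lakes]\label{th:lake}
Let $b$ be as above.
\begin{enumerate}[(i)]
\item Assume that $\det\nabla\Phi\equiv b$. Consider weak solutions of~\eqref{eq:lake} in an open subset of space-time, with $w_\e$ bounded in $\Ld^\infty_\loc$ and $u_\e,g_\e$ bounded in $\Ld^2_\loc$. Then every weak limit $(w,v,g)$ of $(w_\e,v_\e,g_\e)$ locally solves~\eqref{eq:hom}.
\smallskip\item Assume that $\det\nabla\Phi\not\equiv b$. Then there exist $e,e'\in\Z^2$ with $\det(e,e')=1$, numbers $t_0>0$, $0<\theta<1$, $0<\sigma_-<1<\sigma_+$, and, for all small $\e$, weak solutions of~\eqref{eq:lake} on $\R_+\times\R^2$ with the following properties.
\begin{enumerate}[---]
\item The pair $(u_\e,\pi_\e)$ is $\e e^\bot$-periodic and $w_\e$ is uniformly bounded. The forces $f_\e$ are constant vectors and converge; in particular $g_\e=0$.
\item On $[0,t_0]\times\R^2$ we have $v_\e\rightharpoonup v=\nabla^\bot s$ and $w_\e\rightharpoonup w=\Div(\abar\nabla s)$, where
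\begin{equation}\label{eq:locked}
s(t,x)=-e'\cdot x+\tfrac\theta2(e\cdot x-\sigma_+t)_+^2-\tfrac{1-\theta}2(\sigma_-t-e\cdot x)_+^2.
\end{equation}
\item The initial data converge strongly: $q_\e(0)\to w(0)$ in $\Ld^r_\loc(\R^2)$ for all $r<\infty$.
\end{enumerate}
This limit satisfies $\partial_tw+\Div(wv)\ne0$ on every interval $(0,t)$, $t\le t_0$.
\end{enumerate}
\end{theor}

\begin{rems}\leavevmode
\begin{enumerate}[(a)]
\item \emph{Spontaneous resonance:}\\
In~(ii) we have $e\cdot v=1$, and $w(0)$ has a single jump, along $\{e\cdot x=0\}$. The effective system predicts that this jump travels at speed $1$, with a velocity whose direction is rational only on a null set. Instead, the jump splits into two, with speeds $\sigma_\pm$, and in between $v$ is a constant rational vector. Hence the hypothesis of~\cite{DG} cannot be checked on the solution of the effective system.
\smallskip\item \emph{Case~(ii) is generic:}\\
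Case~(i) contains the product depths $b_1(y_1)b_2(y_2)$, for which $\Phi_i'=b_i$ when $\int_\T b_i=1$. Case~(ii) contains every $b$ that equals a constant $\beta\ne1$ on a connected periodic open set. Indeed, on that set $\Phi=f_1+\overline{f_2}$ locally, with $f_1,f_2$ holomorphic. If $|f_1'|^2-|f_2'|^2=\beta$, then $\log(\beta+|f_2'|^2)$ is harmonic, so $f_2'$ and $f_1'$ are constant. Periodicity then gives $\nabla\Phi=\Id$ and $\beta=1$. Since $\Phi$ depends analytically on $b$ along segments, case~(ii) is open and dense among smooth depths.
\smallskip\item \emph{Setting:}\\
The flows in~(ii) live on a cylinder, their velocity grows linearly, and the constant force is a mean pressure gradient. If the Fourier support of the density $\mu$ in~\eqref{eq:mu} is not contained in a line, the proof of Theorem~\ref{th:incl} also gives unforced compactly supported counterexamples for lakes, with weakly convergent data. One replaces the Dirichlet integral by $\int b(\frac\cdot\e)^{-1}|\nabla s|^2$ and $\one_{\Omega_\e}$ by $b(\frac\cdot\e)$.
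\end{enumerate}
\end{rems}

\subsection{Mechanism and open problems}\label{sec:mech}
In harmonic coordinates the microscopic streamlines are straight, and the medium acts on transport through a periodic density $\mu$; see~\cite{Briane} for a related rectification in the linear case. For a flow with rational direction, streamlines carry a label $p\in\T$ and have a mean speed $c(p)$. A small transverse velocity changes $p$, just as an electric field changes the momentum of a charge. On the scale $\sqrt\e$, the vorticity thus formally obeys a Vlasov--Poisson system, cf.~\eqref{eq:VP}. The locked strip is a neutral plasma, made of interlaced fingers of vorticity of both signs, and its current cancels the applied force. It is bounded by two travelling waves of Bernstein--Greene--Kruskal type~\cite{BGK}.

The difficulty is to follow the true flow for $\e^{-1/2}$ plasma periods. We use a functional in the spirit of Arnold's method for patches~\cite{Arnold,WP,BD} and of Brenier's modulated energy~\cite{Brenier}. Because $p$ is periodic, a state that carries a current is only metastable, and the energy identity has a cubic defect. We remove it by a normal form that expresses Debye screening. A further loss at the tips of the fingers is absorbed by a weight similar to Alinhac's ghost weight~\cite{Alinhac}.

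This argument needs $\mu$ to be smooth, which is not the case for inclusions. In addition, our initial data depend on $\e$ at leading order in a strip of width $O(1/|\log\e|)$. We do not answer the following.

\begin{question}
Does homogenization of~\eqref{eq:euler} fail for some strongly convergent initial vorticities? In either model, can it fail for an initial potential vorticity independent of $\e$?
\end{question}

\section{Failure of homogenization for impermeable inclusions}
Here we prove Theorem~\ref{th:incl}. Let $\Xc_\e$ be the space of $s\in H^1_\loc(\R^2)$ with $\nabla s=0$ in $\e\Ic$. It is stable under Lipschitz compositions and under products of locally bounded elements. For $s\in\Xc_\e$, we write $-\triangle_\e s\ge j$ if
\[\int_{\R^2}\nabla s\cdot\nabla\zeta\ge\int_{\Omega_\e}j\zeta\qquad\text{for all compactly supported $0\le\zeta\in\Xc_\e$}.\]
Equality means that $-\triangle s=j$ in $\Omega_\e$, with zero flux around each inclusion. If $-\triangle_\e s=H'(s)$ for some $H\in C^1(\R)$, then $\nabla^\bot s$ is a steady solution of~\eqref{eq:euler}, with pressure $-\frac12|\nabla s|^2-H(s)$.

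\subsection{Resonant barriers}
Let $\mu$ be the probability measure on $\T^2$ obtained as the image under $\Phi$ of the normalized Lebesgue measure on $Q\setminus\Ic$.

\begin{lem}\label{lem:two}
There are linearly independent $e,e'\in\Z^2$ at which the Fourier coefficients $\hat\mu(e),\hat\mu(e')$ are nonzero.
\end{lem}

\begin{proof}
Otherwise $\mu$, viewed as a periodic measure on $\R^2$, is invariant under all translations along some unit vector $\tau$. The map $\Phi$ is Lipschitz by elliptic regularity, and it sends a given inclusion to a point $z_0$. Hence $\mu(B_r(z_0))\gtrsim r$ for small $r$. By invariance, the $r$-neighborhood of the segment $[z_0,z_0+\tau]$ has measure $\gtrsim1$, so the segment has positive measure. The harmonic function $\tau^\bot\cdot\Phi$ is then constant on a subset of $\Omega_1$ of positive measure, hence on $\Omega_1$. This contradicts its linear growth.
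\end{proof}

Set $2\kappa:=\min\{|\hat\mu(e)|,|\hat\mu(e')|\}$. For $K\ge1$, define the bounded continuous function
\[h_\e(s):=\begin{cases}-K\sqrt{s_+},&s\le1,\\
-K(2-s)_++\big(1-(2-s)_+\big)\big(\kappa+\cos(2\pi s/\e)\big),&s\ge1.\end{cases}\]
Let $h$ be the same expression without the cosine. The primitives $H_\e,H$ that vanish at $0$ satisfy $H_\e=H+O(\e)$ uniformly. Let also $\Theta(r):=(\frac{r+3}4)_+^4$ for $r\le1$ and $\Theta(r):=r$ for $r\ge1$.

\begin{prop}\label{prop:barrier}
One can fix $K$ so that the following holds for every $R>0$. For small $\e$, there is $0\le\bar s_\e\in\Xc_\e$, supported in a ball independent of $\e$, such that $-\triangle_\e\bar s_\e\ge h_\e(\bar s_\e)$ and
\[\bar s_\e\to\bar s:=\Theta\big(R-\max\{|e\cdot x|,|e'\cdot x|\}\big)\qquad\text{uniformly}.\]
\end{prop}

\begin{proof}
We build one barrier for each face and then take the minimum.

\step1 Planar barriers.\\
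For $k\in\{\pm e,\pm e'\}$, choose a phase $\vartheta_k$ such that
\[j_k:=\cos\big(2\pi(k\cdot\Phi+\vartheta_k)\big)+|\hat\mu(k)|\]
has zero mean on $Q\setminus\Ic$. There is then a periodic solution $G_k\in\Xc_1$ of $-\triangle_1G_k=j_k$, and it is Lipschitz. With $R_\e:=\e\lfloor R/\e\rfloor$, set
\[P_k:=R_\e+\e(k\cdot\Phi+\vartheta_k)(\tfrac\cdot\e)+\e^2G_k(\tfrac\cdot\e).\]
We have $-\triangle_\e P_k=j_k(\frac\cdot\e)$, and testing with $\Theta'(P_k)\zeta$ gives
\[-\triangle_\e\Theta(P_k)=\Theta'(P_k)j_k(\tfrac\cdot\e)-\Theta''(P_k)|\nabla P_k|^2.\]
On $(-\infty,1)$ we have $0\le\Theta',\Theta''\le\sqrt\Theta$. So where $P_k<1$ the right-hand side is at least $-K\sqrt{\Theta(P_k)}$, for some $K\ge1$ independent of $R$ and $\e$. Where $P_k\ge1$, it equals
\[j_k(\tfrac\cdot\e)\ge2\kappa+\cos(2\pi P_k/\e)-C\e\ge h_\e(P_k).\]
Thus $\Theta(P_k)$ is a supersolution.

\step2 The minimum of two supersolutions $s_1,s_2$ is a supersolution.\\
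Let $\gamma$ be a smooth nondecreasing approximation of $\one_{(0,\infty)}$. Test the inequality for $s_1$ with $\zeta\gamma(s_2-s_1)$, and the one for $s_2$ with $\zeta(1-\gamma(s_2-s_1))$. In the sum, the term containing $\gamma'$ is $-\int\zeta\gamma'|\nabla(s_2-s_1)|^2\le0$. Discarding it and passing to the limit proves the claim. We take $\bar s_\e:=\min_k\Theta(P_k)$.
\end{proof}

\subsection{Conclusion}
We use classical homogenization for stiff inclusions, cf.~\cite[Section~8.6]{JKO} and~\cite[Proposition~2.1]{DG}. The Dirichlet integrals on $\Xc_\e$ $\Gamma$-converge in $\Ld^2$ to $\int\nabla s\cdot\abar\nabla s$. Moreover, if $-\triangle_\e s_\e=j_\e$, $s_\e\rightharpoonup s$ in $H^1$, and $j_\e\one_{\Omega_\e}\rightharpoonup j$ in $\Ld^2$, then $-\Div(\abar\nabla s)=j$.

\begin{proof}[Proof of Theorem~\ref{th:incl}]
We minimize the energy under the barrier and contradict the Pohozaev identity.

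\step1 Steady states with negative energy.\\
Let $B$ be a ball containing a fixed neighborhood of the supports of the $\bar s_\e$. Let $s_\e$ minimize
\[\mathcal F_\e(s):=\tfrac12\int|\nabla s|^2-\int_{\Omega_\e}\int_0^{s(x)}h_\e\big(\min\{r,\bar s_\e(x)\}\big)\,dr\,dx\]
among the elements of $\Xc_\e$ that vanish outside $B$. Testing the Euler--Lagrange equation with $(s_\e)_-$ and $(s_\e-\bar s_\e)_+$ gives $0\le s_\e\le\bar s_\e$. Hence $-\triangle_\e s_\e=h_\e(s_\e)$ in $\R^2$. The field $u_\e:=\nabla^\bot s_\e$ is a steady solution with bounded vorticity, and testing with $s_\e$ bounds its energy.

Fix a smooth nonzero $0\le\zeta\le1$ supported in $\{\max\{|e\cdot x|,|e'\cdot x|\}<\frac12\}$. For $R\ge2a+4$, the function $a\zeta(\frac\e R\Phi(\frac\cdot\e))$ lies below $\bar s_\e$. As $H_\e(r)\ge\kappa r-C$ on $\R_+$, its energy is at most $Ca^2-R^2(\frac aC-C)$ for small $\e$. We fix $a$ and then $R$ large, so that $\mathcal F_\e(s_\e)\le-1$.

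\step2 The limit.\\
Along a subsequence, $s_\e\rightharpoonup s$ in $H^1$, and the vorticities converge weakly-$*$ to $w=\Div(\abar\nabla s)\in\Ld^\infty$. In particular $v=\nabla^\bot s$ is log-Lipschitz, belongs to $H^1$, and has compact support. Step~1 yields
\begin{equation}\label{eq:pos}
b_0\int H(s)\ge1.
\end{equation}
The integrand in the second term of $\mathcal F_\e$ is uniformly Lipschitz in $s$, and it tends to $H(s)$ for $0\le s\le\bar s$. By $\Gamma$-convergence, $s$ therefore minimizes $\int\frac12\nabla s\cdot\abar\nabla s-b_0H(s)$ under the constraint $0\le s\le\bar s$. Hence $\varpi:=w+b_0h(s)$ vanishes in the open set $\{0<s<\bar s\}$. Almost everywhere we have $\nabla s=0$ on $\{s=0\}$ and $\nabla s=\nabla\bar s$ on $\{s=\bar s\}$. Consequently,
\begin{equation}\label{eq:dirs}
\nabla s\in\R e\cup\R e'\qquad\text{a.e.\ on }\mathcal S:=\{\varpi\ne0,\ v\ne0\}.
\end{equation}

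\step3 Proof that $\Div(wv)\ne0$.\\
Suppose that $\Div(wv)=0$. Then $\Div(\varpi v)=0$, so $\varpi$ is invariant under the area-preserving flow of $v$ by~\cite{DL}. The set $\mathcal S$ is thus invariant up to a null set. By~\eqref{eq:dirs}, Fubini's theorem and continuity, along almost every trajectory issued from $\mathcal S$ the velocity stays in $(\R e^\bot\cup\R e'^\bot)\setminus\{0\}$. Such a trajectory moves strictly monotonically along a line. Poincar\'e recurrence then forces $|\mathcal S|=0$, that is, $w\nabla s=-b_0\nabla H(s)$. Since the dimension is two, integration by parts gives
\[0=\int\Div(\abar\nabla s)\,x\cdot\nabla s=-b_0\int x\cdot\nabla H(s)=2b_0\int H(s),\]
which contradicts~\eqref{eq:pos}.
\end{proof}

\section{The dichotomy for the lake equations}
In this section we prove Theorem~\ref{th:lake}, up to a stability estimate that is postponed to Section~\ref{sec:stab}.

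\subsection{Harmonic coordinates}
By Alessandrini and Nesi~\cite{AN1,AN2}, $\Phi$ is a smooth diffeomorphism of $\R^2$; see also~\cite[Theorem~4.1]{DG}. Set
\begin{equation}\label{eq:mu}
\mu:=\frac b{\det\nabla\Phi}\circ\Phi^{-1},\qquad\ahat_{ij}:=\frac{\nabla\Phi_i\cdot\nabla\Phi_j}{b\det\nabla\Phi}\circ\Phi^{-1}.
\end{equation}
These are smooth and periodic, with $\mu>0$, $\int_Q\mu=1$, $\int_Q\ahat=\abar$ and $\Div\ahat=0$. Write $v_\e=\nabla^\bot s_\e$. In the variable $x'=\e\Phi(\frac x\e)=x+O(\e)$, the vorticity formulation of~\eqref{eq:lake} reads
\begin{equation}\label{eq:harm}
\mu(\tfrac\cdot\e)\partial_tq_\e+\Div(q_\e\nabla^\bot s_\e)=\hat g_\e,\qquad\Div(\ahat(\tfrac\cdot\e)\nabla s_\e)=\mu(\tfrac\cdot\e)q_\e,
\end{equation}
where $\hat g_\e\,dx'=g_\e\,dx$ and $\mu(\frac\cdot\e)q_\e\,dx'=w_\e\,dx$.

\begin{proof}[Proof of Theorem~\ref{th:lake}(i)]
Here $\mu=1$, so $q_\e\rightharpoonup w$ in the new variable. As $\Div\ahat=0$, we have $\ahat(\frac\cdot\e):\nabla^2s_\e=q_\e$. In the plane, the interior $H^2$ estimate for non-divergence equations depends only on the ellipticity constants~\cite{Talenti}. Hence $\nabla s_\e$ is locally bounded in $\Ld^2_tH^1_x$. By the Aubin--Lions lemma, $q_\e\to w$ locally in $\Ld^2_tH^{-1}_x$, and we also have $\ahat(\frac\cdot\e)\to\abar$ in $H^{-1}_\loc$. Both products in~\eqref{eq:harm} therefore pass to the limit.
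\end{proof}

From now on $\mu\not\equiv1$. Then $\hat\mu$ is nonzero at a nonzero multiple of some primitive $e'\in\Z^2$. Choose $e\in\Z^2$ with $\det(e,e')=1$ and use $(e\cdot x',e'\cdot x')$ as coordinates. This preserves the periodicity and the form of~\eqref{eq:harm}. Denote the fast variable by $y=x'/\e=(z,p)$. Then
\[\bar\mu(p):=\int_0^1\mu(z,p)\,dz\quad\text{is not constant},\qquad\text{and we set}\quad c:=1/\bar\mu.\]
We introduce the intermediate variables
\[\eta:=\sqrt\e,\qquad L:=|\log\eta|,\qquad X:=\eta z,\qquad T:=T_0+\frac t\eta,\qquad T_0:=\frac1{\eta L}.\]

\subsection{Travelling fronts}
We seek a potential vorticity with two values, described by an indicator function $\chi(T,X,p)$ on $\R\times\T$. Formal averaging in $z$ leads to
\begin{equation}\label{eq:VP}
\bar\mu\,\partial_T\chi+\partial_X\chi+E\,\partial_p\chi=0,\qquad\partial_XE=\int_\T\bar\mu\,(\chi-1+\theta)\,dp.
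\end{equation}
We need two travelling waves of this system that share a neutral state $\chi_\infty:=1-\one_F(p)$.

\begin{lem}\label{lem:F}
There exist $0<\sigma_-<1<\sigma_+$, a finite union $F\subset\T$ of open intervals with disjoint closures, such that $\theta:=\int_F\bar\mu\in(0,1)$, and smooth functions $k_\pm,\rho_\pm$ on $\T$ with the following properties.
\begin{enumerate}[(a)]
\item The numbers $\sigma_\pm$ are regular values of $c$. We have $c>\sigma_+$ at the left endpoints of $F$ and $c<\sigma_-$ at the right endpoints.
\item We have $k_\pm'=1-\sigma_\pm\bar\mu+\rho_\pm$, with $k_\pm>0$ on $F$ and $k_\pm<0$ outside $\overline F$.
\item The function $\rho_+\ge0$ is supported outside $\overline F$, and $\rho_-\le0$ is supported in $F$. Both are supported in $\{\sigma_-<c<\sigma_+\}$.
\item The function $\ell(v):=(\sum_{p\in\partial F}|c(p)-v|^{-1})^{1/2}$ satisfies $\ell(v)>\frac12\ell(\sigma_\pm)$ for $\sigma_-\le v\le\sigma_+$.
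\end{enumerate}
\end{lem}

\begin{proof}
Let $k_0$ be a primitive of $1-\bar\mu$. It is periodic and not constant. Fix a regular value $\kappa_0$ in its range. For $\kappa$ near $\kappa_0$, the function $\theta_0(\kappa):=\int_{\{k_0>\kappa\}}\bar\mu$ is continuous and strictly decreasing. For small $\tau>0$ and $\theta$ near $\theta_0(\kappa_0)$, set
\[\sigma_+:=1+\tau(1-\theta),\qquad\sigma_-:=1-\tau\theta.\]
Let $p_1$ be a left endpoint of $\{k_0>\kappa\}$, and let $2N$ be the number of solutions of $k_0=\kappa$ in $\T$. The implicit function theorem gives points $p_2,\ldots,p_{2N+1}$, within $O(\tau)$ of the successive solutions, such that
\[k_0(p_{i+1})-k_0(p_i)=(\sigma_\pm-1)\int_{p_i}^{p_{i+1}}\bar\mu,\]
with the sign $+$ for odd $i$ and $-$ for even $i$. Summing, we get
\[k_0(p_{2N+1})-k_0(p_1)=\tau\big(\theta_0(\kappa)-\theta+O(\tau)\big).\]
By the intermediate value theorem, some $\kappa$ makes this vanish, and then $p_{2N+1}=p_1+1$. Let $F:=\bigcup_{i=1}^N(p_{2i-1},p_{2i})$. The same sum gives $\int_F\bar\mu=\theta$. The admissible pairs $(\sigma_-,\sigma_+)$ fill an open set, so Sard's theorem lets us choose regular values. The rest of~(a), and~(d), hold for small $\tau$ because $c\ne1$ on $\{k_0=\kappa_0\}$.

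Every interval $(p_i,p_{i+1})$ meets $\{\sigma_-<c<\sigma_+\}$. Place there a smooth nonnegative bump with integral $(\sigma_+-\sigma_-)\int_{p_i}^{p_{i+1}}\bar\mu$. Let $\rho_+$ be the sum of the even bumps and $-\rho_-$ the sum of the odd ones. Then $1-\sigma_\pm\bar\mu+\rho_\pm$ has a periodic primitive $k_\pm$ that vanishes on $\partial F$. It is $O(\tau)$-close to $k_0-\kappa$, uniformly on $\T$ and in $C^1$ near $\partial F$, which gives its sign.
\end{proof}

For $\pm\phi>0$, set $\varrho_\pm(\phi):=\int_\T\bar\mu\,(\one_{k_\pm<\phi}-\chi_\infty)$. By~(a) and~(c), the critical points of $k_\pm$ in $\{\pm k_\pm\ge0\}$ are nondegenerate. Hence $\varrho_\pm$ is absolutely continuous and nondecreasing, and $\varrho_\pm'$ has at most finitely many inverse square root singularities. It is smooth up to $0$, with $\varrho_\pm(0)=0$ and $\varrho_\pm'(0)=\ell(\sigma_\pm)^2$. For large $|\phi|$ we have $\varrho_+=\theta$ and $\varrho_-=\theta-1$.

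Let $\phi_\pm:\R\to\pm(0,\infty)$ be increasing solutions of $\phi'=(2\int_0^\phi\varrho_\pm)^{1/2}$, so that $\phi_\pm''=\varrho_\pm(\phi_\pm)$. They satisfy
\begin{equation}\label{eq:phi}
\begin{gathered}
\phi_\pm'(Y)\simeq e^{-\ell(\sigma_\pm)|Y|}\ \text{ if }\pm Y\le0,\qquad\phi_\pm'(Y)\simeq1+|Y|\ \text{ if }\pm Y\ge0,\\
|\phi_\pm|\simeq\phi_\pm'+(\phi_\pm')^2,\qquad|\phi_\pm''|\lesssim\min\{1,\phi_\pm'\}.
\end{gathered}
\end{equation}
Moreover $\phi_\pm'''\ge0$ belongs to $\Ld^{3/2}$, vanishes for large $\pm Y$, and is $O(\phi_\pm')$ for large $\mp Y$. Dropping the sign, set $n_0(Y,p):=\one_{k(p)<\phi(Y)}-\chi_\infty(p)$. We have $\int k'n_0\,dp=0$, and $\rho=0$ on the support of $n_0$. Thus $\int n_0\,dp=\sigma\phi''$. As $n_0$ is monotone in $Y$, this gives
\begin{equation}\label{eq:shift}
\int_\T|n_0(Y+h,p)-n_0(Y,p)|\,dp=\sigma\Big|\int_Y^{Y+h}\phi'''\Big|.
\end{equation}
With $Y=X-\sigma T$, we compute
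\[(\bar\mu\,\partial_T+\partial_X+\phi'\partial_p)(\phi-k)=-\rho\,\phi',\]
which vanishes near $\{\phi=k\}$. Hence $(\chi_\infty+n_0,\phi')$ solves~\eqref{eq:VP}.

To glue the two fronts, let $\vartheta=\vartheta(X/T)$ increase smoothly from $0$ to $1$ on a compact subinterval of $(\sigma_-,\sigma_+)$. Define
\begin{gather*}
(\sigma,k,\rho):=\vartheta\,(\sigma_+,k_+,\rho_+)+(1-\vartheta)(\sigma_-,k_-,\rho_-),\\
\phi:=\phi_+(X-\sigma_+T)+\phi_-(X-\sigma_-T),\qquad E_0:=\partial_X\phi>0,\\
\Psi_0:=\phi-k,\qquad\chi_0:=\one_{\Psi_0>0}.
\end{gather*}
We write $k':=\partial_pk=1-\sigma\bar\mu+\rho$.

\subsection{Exact kinetic formulation}
Let $a_0:=e\cdot\abar e$ and $a:=\ahat/a_0$. As $\Div a=0$, we have $\int_\T a_{11}(z,p)\,dp=1$ for all $z$.

We first isolate the short-range part of the Biot--Savart law on $\R\times\T$. The equation
\[\Div(a\nabla\Gamma(\cdot,y'))=\delta_{y'}-a_{11}\delta_{\{z=z'\}}\]
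has a compactly supported source of zero mass. It therefore has a solution that converges exponentially to constants at both ends. Testing with the $a$-harmonic function $z-z'$ shows that the two constants agree, and we take them to be $0$. The function $\Gamma+\frac12|z-z'|$ is a fundamental solution, so standard local estimates give
\begin{equation}\label{eq:green}
|y-y'|^{1/2}|\Gamma(y,y')|+|y-y'||\nabla_y\Gamma(y,y')|\lesssim e^{-|y-y'|/C}.
\end{equation}
The kernel is invariant under simultaneous integer shifts of $z$ and $z'$.

Next we turn the neutral state into an exact steady flow. By Schauder's fixed point theorem in a ball of $C^1(\T^2)$, there is $P=p+\eta^2G_\infty$, with $G_\infty$ bounded in $C^{1,1/2}(\T^2)$, such that
\[-\Div(a\nabla G_\infty)=\mu\,(\theta_\eta-\one_F(P)),\qquad\theta_\eta:=\int_Q\mu\one_F(P)=\theta+O(\eta^2).\]
The fixed point map is continuous because $\partial_pP\ge\frac12$. We use $(z,P)$ as coordinates and \emph{denote $P$ again by $p$}. The measure $\mu\,dy$ then has a periodic density $\mu_\eta=\mu+O(\eta^2)$, and~\eqref{eq:green} is preserved. The symbols $\mu,\bar\mu,c$ keep denoting the same smooth functions of their arguments.

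We look for a solution of~\eqref{eq:harm}, with $\hat g_\e=0$, of the form
\begin{gather*}
q_\e=a_0(\chi-1+\theta_\eta),\qquad s_\e=\e\Big(-p+\int_0^XE+\eta^2G\Big),\\
n:=\chi-\chi_\infty,\qquad G(y):=\int\Gamma(y,y')(\mu_\eta n)(y')\,dy',
\end{gather*}
where $E=E(T,X)$ and $\chi\in\{0,1\}$. Note that $|G|+|\nabla_yG|\lesssim1$. System~\eqref{eq:harm} becomes
\begin{equation}\label{eq:exact}
\begin{gathered}
D\chi=0,\qquad\partial_XE=\int_\T\mu_\eta n\,dp,\\
D:=\mu_\eta\partial_T+\alpha\,\partial_X+\beta\,\partial_p,\qquad\alpha:=1-\eta^2\partial_pG,\qquad\beta:=E+\eta\,\partial_zG.
\end{gathered}
\end{equation}
The field $(\mu_\eta,\alpha,\beta)$ is divergence-free in $(T,X,p)$. This system leaves free an additive function of time in $E$. We fix it by the compatible relation
\begin{equation}\label{eq:amp}
\partial_TE=-\int_\T(\alpha\chi-\chi_\infty)\,dp,
\end{equation}
and we choose the initial data
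\begin{equation}\label{eq:data}
\chi(T_0)=\chi_0(T_0),\qquad E(T_0,X)|_{X=T_0}=0.
\end{equation}
Near $X=-\infty$, \eqref{eq:amp} prescribes $\partial_TE=1-|F|$. In the original variables, the velocity is thus the sum of a given log-Lipschitz field with linear growth and of the Biot--Savart field of the bounded, compactly supported function $\chi-\one_{X>0}$. Yudovich's construction~\cite{Yud,LOT} gives a global solution. The speed of propagation in $X$ is $\alpha/\mu_\eta\lesssim1$.

Finally, we recover the momentum equation. The field $\partial_tu_\e+w_\e u_\e^\bot$ is curl-free. Its circulation around the cylinder, computed at $X=-\infty$, is
\[\e a_0\big((1-|F|)+(\theta_\eta-1)\big).\]
Hence~\eqref{eq:lake} holds with a periodic pressure and with the constant force $f_\e=a_0(\theta_\eta-|F|)e'$.

\subsection{Conclusion}
The following estimate is the heart of the proof.

\begin{prop}\label{prop:stab}
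There is $t_0\in(0,1]$ such that, for small $\eta$, the solution of~\eqref{eq:exact}--\eqref{eq:data} satisfies, for $T_0\le T\le T_0+t_0/\eta$,
\[\int_{\R\times\T}|\chi-\chi_0|\,dXdp\lesssim1,\qquad|E-E_0|\lesssim\sqrt\eta+\eta^2|X|.\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:lake}(ii)]
Recall that $\eta X=e\cdot x+O(\e)$ and $\eta T=t+1/L$. Up to a set of bounded measure in $(X,p)$, the function $\chi$ equals $0$ for $X<\sigma_-T$, equals $\chi_\infty$ for $\sigma_-T<X<\sigma_+T$, and equals $1$ for $X>\sigma_+T$. In the variable $x$, the exceptional set has locally measure $O(\eta)$. Averaging $\mu_\eta q_\e$ over cells, we obtain
\[w_\e\rightharpoonup w=a_0\big(\theta\one_{e\cdot x>\sigma_+t}-(1-\theta)\one_{e\cdot x<\sigma_-t}\big).\]
Also $\eta E\to\theta(e\cdot x-\sigma_+t)_++(1-\theta)(\sigma_-t-e\cdot x)_+$ locally uniformly, so $s_\e$ converges to~\eqref{eq:locked}, with locally bounded gradient. At $t=0$ we have $\chi=\one_{e\cdot x>0}$ outside $\{|e\cdot x|\le C/L\}$, which gives the strong convergence of $q_\e(0)$. Finally, since $e\cdot v=1$,
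\[\partial_tw+\Div(wv)=a_0\theta(1-\sigma_+)\,\delta_0(e\cdot x-\sigma_+t)+a_0(1-\theta)(1-\sigma_-)\,\delta_0(e\cdot x-\sigma_-t),\]
which is not zero.
\end{proof}

\section{Stability of the locked strip}\label{sec:stab}
It remains to prove Proposition~\ref{prop:stab}. We construct a modulated energy that starts at size $\eta^{7/6}$ and grows at a rate $O(\eta L)$ as long as it is below $\eta$.

\subsection{Conventions and a priori bounds}
We take $T_0\le T\le T_0+1/\eta$, so that $1/T\le\eta L$. Fix $C_0$ such that $\chi=\chi_0=\one_{X>0}$ for $|X|\ge(C_0-1)/\eta$. Pointwise bounds are meant for $|X|\le C_0/\eta$. Double integrals are with respect to $dXdp$.

Where $\vartheta>0$ the left front is $O(e^{-T_0/C})$, and where $\vartheta<1$ so is the right front. These errors are smaller than any power of $\eta$, and we do not display them. Each point thus sees at most one front, and the middle zone $\{0<\vartheta<1\}$ sees none. We write $Y,\phi,n_0$ for the quantities attached to that front, so that $E_0=\phi'(Y)$. The functions $E_a$ and $\Psi_2$ below are the sums of the two expressions attached to the two fronts.

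Let $U$ be a small neighborhood of $\partial F$, on whose closure $c\notin[\sigma_-,\sigma_+]$. Then $\rho=0$ and $|k'|\gtrsim1$ on $U$. Fix $c_0\in(0,1)$ such that $|k|\ge2c_0$ outside $U$, and let $R:=3+2\max_\pm\|k_\pm\|_\infty$. Define
\[J:=\{X:\phi_-\ge-R,\ \phi_+\le R\},\qquad J_0:=\{X\in J:|\phi|\ge c_0\}.\]
The endpoints of the interval $J$ move with speeds $\sigma_\pm$. The set $J_0$ consists of two intervals of bounded length, on which $E_0\simeq1$. We have
\begin{equation}\label{eq:far}
\begin{gathered}
|\Psi_0|\simeq E_0^2\gtrsim1\ \text{ if }X\notin J,\qquad|\Psi_0|\ge c_0\ \text{ if }X\notin J_0\text{ and }p\notin U,\\
\sgn(\rho)\Psi_0\ge c_0\ \text{ if }\rho\ne0.
\end{gathered}
\end{equation}
Where $|\Psi_0|\le c_0$, either $p\in U$ or $\partial_X\Psi_0\gtrsim1$. Hence, for $\tau>0$ and $A\subset[j,j+1]\times\T$,
\begin{equation}\label{eq:level}
|A\cap\{|\Psi_0|\le\tau\}|\lesssim\tau,\qquad\text{and thus}\qquad|A|^2\lesssim\iint_A|\Psi_0|.
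\end{equation}
In this section, $\nu$ denotes any nonnegative function of $(T,X)$, changing from line to line, with $\sum_{j\in\Z}\|\nu(T,\cdot)\|_{\Ld^{3/2}(j,j+1)}\lesssim1$. Examples are $E_0\one_J$, $\phi'''$, and averages of their translates.

Let $M$ be the periodic function with $\partial_zM=\mu-\bar\mu$ and $\int_0^1M\,dz=0$. Note that $\int_0^1\mu M\,dz=0$. We delay the fronts by the time $\eta M$, setting
\begin{gather*}
\Psi_a:=\phi(Y+\eta\sigma M)-k,\qquad\chi_a:=\one_{\Psi_a>0},\\
E_a:=\frac1\sigma\int_\T N_0(Y+\eta\sigma M,p)\,dp,\qquad V:=E-E_a,
\end{gather*}
where $N_0(Y,p):=\int_{\mp\infty}^Yn_0(Y',p)\,dY'$. By~\eqref{eq:shift},
\begin{equation}\label{eq:Ea}
\int_\T|\chi_a-\chi_0|\,dp\le\eta\nu,\qquad E_a=E_0+\eta\int_\T Mn_0\,dp+O(\eta^2\nu),\qquad|E_a-E_0|\lesssim\eta.
\end{equation}
Differentiating $E_a$ and using~\eqref{eq:exact} and~\eqref{eq:amp}, we find
\begin{equation}\label{eq:V}
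\begin{aligned}
\partial_TV&=-\int_\T(\chi-\chi_a)\,dp+\eta^2\int_\T\chi\,\partial_pG\,dp,\\
\partial_XV&=\int_\T\mu(\chi-\chi_a)\,dp-\frac r\sigma+O(\eta^2)\int_\T|n|\,dp,
\end{aligned}
\end{equation}
where $r:=\int_\T k'\chi_a\,dp$. The residual $r$ vanishes outside $J$. On $J$, the identity $\int_\T\partial_p(\Psi_a)_+\,dp=0$ yields
\begin{equation}\label{eq:r}
r=\eta\sigma\int_\T\chi_a\,\phi'(Y+\eta\sigma M)\,\partial_pM\,dp=\eta\,r_1(Y,z)+O(\eta^2\nu),
\end{equation}
with $r_1:=\sigma\phi'\int_\T\chi_0\partial_pM\,dp$. In particular $|r|\lesssim\eta E_0$. Moreover, $r_1$ has zero mean in $z$, and $|\partial_Yr_1|\le\nu$ by~\eqref{eq:shift}. We shall control the continuous function of time
\[\Hc:=\eta^{7/6}+\iint|\Psi_0||\chi-\chi_0|+\int_JV^2.\]

\begin{lem}\label{lem:apriori}
We have $\Hc(T_0)\le2\eta^{7/6}$. Whenever $\Hc\le\eta$,
\[\sup_j\int_j^{j+1}\!\!\int_\T|\chi-\chi_0|+\|V\|_{\Ld^\infty(J)}\lesssim\sqrt\Hc,\qquad\iint|\chi-\chi_0|\lesssim1,\qquad|V|\lesssim\eta\ \text{ outside $J$}.\]
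\end{lem}

\begin{proof}
At time $T_0$, the function $V$ is exponentially small at $X=T_0$. By~\eqref{eq:shift} and~\eqref{eq:V}, its derivative is $O(\eta E_0)$ on $J\setminus J_0$, $O(\eta\nu)$ on $J_0$, and $O(\eta^2)$ outside $J$. Hence $|V(T_0)|\lesssim\eta\min\{E_0,1\}$, and the first claim follows.

The bounds on $\chi-\chi_0$ come from~\eqref{eq:level} and the Cauchy--Schwarz inequality. Next,
\begin{equation}\label{eq:gauss}
\partial_XV=\int_\T\mu(\chi-\chi_0)\,dp+O(\eta\nu+\eta^2),
\end{equation}
so the oscillation of $V$ on unit intervals is $O(\sqrt\Hc)$. This bounds $V$ on $J$. At $X=\pm C_0/\eta$, \eqref{eq:V} gives $\partial_TV=0$, so $V=O(\eta)$ there. Outside $J$, the total mass of $|\chi-\chi_0|$ is $O(\Hc)$ by~\eqref{eq:far}, and we integrate~\eqref{eq:gauss} inwards.
\end{proof}

\emph{In the rest of this section we work on a time interval starting at $T_0$ on which $\Hc\le\eta$.} In particular $|V|\lesssim\sqrt\eta$ and $\beta=E_0+V+O(\eta)$.

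\subsection{Screening}
The function $\rho$, which was needed to make $k$ periodic, contributes $-\rho(E_0+V)$ to $D\Psi_0$. The term $-\rho E_0$ has a good sign. The term $-\rho V$ would give the growth rate $\sqrt\Hc$, which is much too large. We show that it is a derivative along the flow, up to admissible errors.

\begin{lem}\label{lem:screen}
There is a locally Lipschitz function $\Lambda$, vanishing for $X\notin J$, such that $|\Lambda|\lesssim\sqrt\eta\,|\rho|$ and
\[|D\Lambda-\rho V|\le\tfrac12|\rho|E_0+C\eta|\Psi_0|\qquad\text{for $X\in J$}.\]
\end{lem}

\begin{proof}
For $v\in[\sigma_-,\sigma_+]$, let $\omega_v(X):=e^{-\ell(v)|X|}/(2\ell(v))$. Let $\gamma_v(p)$ be smooth in $(v,p)$ and equal to $1/(c(p)-v)$ on $U$. By Lemma~\ref{lem:F}(a),
\begin{equation}\label{eq:debye}
\int_\T\gamma_v'\chi_\infty\,dp=\ell(v)^2,\qquad-\omega_v''+\ell(v)^2\omega_v=\delta_0.
\end{equation}
The variable $X^*:=X+\eta M/\bar\mu$ satisfies $DX^*=\mu_\eta c+O(\eta(1+|E|))$. For $\xi$ within distance $1$ of $J$, set
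\[\Nc(T,\xi,v):=\iint\omega_v(X^*-\xi)\,\gamma_v\,\mu_\eta\chi-\iint\omega_v(X-\xi)\,\gamma_v\,\bar\mu\chi_0.\]

\step1 Proof that
\begin{equation}\label{eq:N}
\begin{gathered}
|\Nc|+|\partial_\xi\Nc|+|\partial_v\Nc|\lesssim\sqrt\eta,\\
(\partial_T+v\partial_\xi)\Nc=V(T,\xi)+O\big(\eta+\sqrt{\eta E_0(T,\xi)}\big).
\end{gathered}
\end{equation}
The kernels $\omega_v,\omega_v',\partial_v\omega_v$ have bounded variation and decay exponentially. Replacing $X^*$ by $X$ in them therefore costs $O(\eta)$. As $\chi_0$ is monotone in $X$ and $\mu-\bar\mu=\eta\partial_XM$, replacing $\bar\mu\chi_0$ by $\mu\chi_0$ also costs $O(\eta)$. The first line of~\eqref{eq:N} then follows from Lemma~\ref{lem:apriori}.

Now use $D\chi=0$, the transport equation in~\eqref{eq:VP} for $(\chi_0,E_0)$, and the same two replacements. With kernels evaluated at $X-\xi$, we get
\[(\partial_T+v\partial_\xi)\Nc=\iint\omega_v'\,(c-v)\gamma_v\,\mu(\chi-\chi_0)+\iint\omega_v\gamma_v'\,(E\chi-E_0\chi_0)+O(\eta).\]
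In the first integral, $(c-v)\gamma_v=1$ on $U$. By~\eqref{eq:far}, the region $\{p\notin U,\,X\notin J_0\}$ contributes $O(\Hc)$. By Lemma~\ref{lem:apriori}, the region $\{X\in J_0\}$ contributes $O(\sqrt\eta\,(\omega_v\ast E_0)(\xi))$. Hence, by~\eqref{eq:gauss}, this integral equals
\[\int\omega_v'\,\partial_XV+O\big(\eta+\sqrt\eta\,(\omega_v\ast E_0)(\xi)\big).\]
In the second integral, we write
\[E\chi-E_0\chi_0=V\chi_\infty+Vn_0+(E_0+V)(\chi-\chi_0)+O(\eta).\]
As $\int|n_0|\,dp\lesssim E_0$, this integral equals $\ell(v)^2\int\omega_vV$ up to the same error. By~\eqref{eq:debye}, the two main terms add up to $V(T,\xi)$. Finally, \eqref{eq:phi} gives $\phi_\pm'(Y)\lesssim e^{\pm\ell(\sigma_\pm)Y/2}$ on $\R$. Together with Lemma~\ref{lem:F}(d), this yields $(\omega_v\ast E_0)(\xi)\lesssim E_0(\xi)^{1/2}$, and~\eqref{eq:N} follows.

\step2 Conclusion.\\
Let $\zeta$ be a smooth cut-off equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set
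\[\Lambda:=\zeta(\phi)\frac\rho{\bar\mu}\Big(\Nc(T,X^*,c(p))-\eta MV\Big).\]
This is well defined by Lemma~\ref{lem:F}(c). By~\eqref{eq:V}, $V$ is uniformly Lipschitz. So~\eqref{eq:N} shows that the bracket is $O(\sqrt\eta)$ and that its image under $D$ is
\[\mu V-(\mu-\bar\mu)V+O(\eta+\sqrt{\eta E_0})=\bar\mu V+O(\eta+\sqrt{\eta E_0}).\]
The functions $\rho_\pm$ are smooth, have a sign, and have disjoint supports, so $|\partial_p\rho|\lesssim|\rho|^{1/2}$. Using~\eqref{eq:far} for the derivative of $\vartheta$, we obtain
\[|D(\zeta(\phi)\rho/\bar\mu)|\lesssim|\rho|^{1/2}(E_0+\sqrt\eta)+\eta L|\Psi_0|.\]
Also $|1-\zeta(\phi)|\lesssim E_0$. Altogether, $|D\Lambda-\rho V|\lesssim(\eta|\rho|E_0)^{1/2}+\eta|\Psi_0|$ on $J$. Young's inequality concludes, since $|\Psi_0|\ge c_0$ where $\rho\ne0$.
\end{proof}

\subsection{The corrected invariant}
We next remove the oscillations in $z$. Treating $Y$ as a parameter, define
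\begin{gather*}
G_0(Y,y):=\int\Gamma(y,y')\mu_\eta(y')n_0(Y,p')\,dy',\qquad B:=\int_\T Mn_0\,dp+\partial_zG_0,\\
\Psi_2(Y,z,p):=\int_0^z\Big(k'B-\sigma(\phi')^2\partial_pM-\sigma(1-\sigma\mu)M\phi''\Big)dz'.
\end{gather*}
The integrand is periodic with zero mean in $z$, so $\Psi_2$ is periodic. The term $\partial_zG_0$ integrates exactly. By~\eqref{eq:green} we have $\int|\Gamma(y,y')|\,dz'\lesssim1$ and $|\nabla_yG_0|\lesssim1$. With~\eqref{eq:phi} and~\eqref{eq:shift}, this gives
\begin{equation}\label{eq:Psi2}
|\Psi_2|\lesssim E_0+E_0^2,\qquad|\nabla_y\Psi_2|\lesssim1+E_0^2,\qquad|\partial_Y\Psi_2|\lesssim E_0+\phi'''.
\end{equation}
Set
\[\Psi:=\Psi_0+\eta\sigma(E_0+V)M+\eta^2\Psi_2+\Lambda,\qquad\delta:=\chi-\one_{\Psi>0}.\]
The function $\Psi$ is continuous and belongs to $W^{1,1}_\loc$. For a large constant $C_1$, let
\[Z:=\{X\in J,\ |\Psi_0|\le C_1\eta(E_0+\sqrt\eta)\}.\]
By~\eqref{eq:far}, outside $Z$ the functions $\Psi,\Psi_a,\Psi_0$ have the same sign and comparable sizes. Hence $\delta$, $\chi-\chi_a$ and $\chi-\chi_0$ agree outside $Z$, and they vanish outside
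\[A:=\{\chi\ne\chi_0\}\cup Z.\]
Let $m(X):=|\{p:(X,p)\in A\}|$. By~\eqref{eq:level},
\begin{equation}\label{eq:A}
\iint_Z(|\Psi_0|+|\Psi|)\lesssim\eta^2,\qquad\iint_A|\Psi_0|\lesssim\Hc,\qquad\int_j^{j+1}m\lesssim\sqrt\Hc,\qquad|A|\lesssim1.
\end{equation}
Finally, let
\[\Uc(y):=\int\one_A(\eta z',p')\,|y-y'|^{-1}e^{-|y-y'|/C}dy',\]
with $C$ as in~\eqref{eq:green}.

\begin{lem}\label{lem:DPsi}
We have $D\Psi=-(1-\sigma\mu)V\one_J-\rho E_0+\mathcal R$, where
\[|\mathcal R|\le\tfrac12|\rho|E_0+C\Big(\eta L|\Psi_0|+\eta\big(|V|\one_J+m+|k'|\Uc\big)+\eta^2\nu+\eta^3\Big).\]
\end{lem}

\begin{proof}
Write $n=(\chi-\chi_0)+n_0$ in the definition of $G$. By~\eqref{eq:green} and~\eqref{eq:shift},
\[|\partial_zG-\partial_zG_0|\lesssim\Uc+\int_\R\frac{e^{-|h|/C}}{|h|}\Big|\int_Y^{Y+\eta h}\phi'''\Big|\,dh\le\Uc+\eta\nu.\]
With~\eqref{eq:Ea}, this gives $\beta=E_0+V+\eta B+O(\eta\Uc+\eta^2\nu)$.

Let $X\in J$. Since $k_\pm$ have the same sign and the same simple zeros, $|k_+-k_-|\lesssim|k|$. So the derivatives of $\vartheta$ contribute $O(\eta L|\Psi_0|+\eta|V|)$. Up to this error,
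\begin{align*}
D\Psi_0&=(1-\sigma\mu)E_0-k'(E_0+V+\eta B)+O(\eta|k'|\Uc+\eta^2\nu),\\
D\big(\eta\sigma(E_0+V)M\big)&=\sigma(\mu-\bar\mu)(E_0+V)+\eta\sigma E_0^2\partial_pM+\eta\sigma(1-\sigma\mu)M\phi''\\
&\quad+O(\eta|V|+\eta|DV|+\eta^2\nu),\\
D(\eta^2\Psi_2)&=\eta\,\partial_z\Psi_2+O(\eta|V|+\eta^2\nu+\eta^3).
\end{align*}
By~\eqref{eq:V}, $|DV|\lesssim m+\eta E_0+\eta^2$. The explicit terms of order $\eta$ cancel by the definition of $\Psi_2$. As $k'=1-\sigma\bar\mu+\rho$, those of order $1$ add up to $-(1-\sigma\mu)V-\rho(E_0+V)$. We conclude by Lemma~\ref{lem:screen}.

Outside $J$ we have $\Lambda=0$, $\phi'''=0$, $V=O(\eta)$ and $1\lesssim E_0\lesssim1/\eta$. The same computation then gives
\[D\Psi=-\rho E_0+O(\eta E_0^2+\eta^2E_0^3)=-\rho E_0+O(\eta|\Psi_0|).\qedhere\]
\end{proof}

\subsection{Quadratic terms}
The quantity $\Hc$ does not control $\int m^2$ near the tips of the fingers, where $k'$ vanishes. We measure the loss by
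\[\Dc:=\int_{J_0}\int_\T\frac{|\Psi||\delta|}{d},\qquad d(p):=\eta+\dist\big(p,\{c=\sigma_+\}\cup\{c=\sigma_-\}\big).\]
Note that $\int_\T1/d\lesssim L$ by Lemma~\ref{lem:F}(a).

\begin{lem}\label{lem:quad}
We have $\int m^2+\iint_A|k'|\Uc\lesssim L\Hc+\Dc$.
\end{lem}

\begin{proof}
Let $A_X$ be the section of $A$ at $X$, and let $\tilde m(X):=\int_{A_X}|k'|^{1/2}dp$.

\step1 Proof that $\int\tilde m^2\lesssim\Hc$ and $\int m^2\lesssim\Hc+\Dc$.\\
The part of $A$ where $|\Psi_0|\ge c_0$ has measure $O(\Hc)$ and can be discarded. For fixed $X$, the rest lies in $U$ if $X\notin J_0$, and in $\{\pm k_\pm>0\}$ if $X\in J_0$. In both cases, it is covered by boundedly many intervals on which $k$ is monotone, with only nondegenerate critical points at the ends. On each of them,
\[|k(p)-k(p')|\gtrsim|p-p'|\big(|k'(p)|+|k'(p')|\big).\]
For $p$ in such an interval, let $S_p$ be the set of $p'$ in the same interval with $|\Psi_0(p')|\le|\Psi_0(p)|$. Then $\int_{S_p}(|k'(p)|+|k'(p')|)\,dp'\lesssim|\Psi_0(p)|$. Ordering pairs of points by the size of $|\Psi_0|$, we get for any subset $A'$ of the interval
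\[\Big(\int_{A'}|k'|^{1/2}\Big)^2\lesssim\int_{A'}|\Psi_0|,\qquad|A'|^2\lesssim\int_{A'}\frac{|\Psi_0|}{|k'|}.\]
This gives the bound on $\tilde m$, and the bound on $m$ outside $J_0$. On $J_0$, we first remove the set $\{d\le2\eta\}$, which has length $O(\eta)$. Elsewhere $|k'|\gtrsim d$. Hence
\[\int_{J_0}m^2\lesssim\Hc+\iint_{A\cap\{X\in J_0\}}\frac{|\Psi_0|}d\lesssim\Hc+\Dc+\eta^2L.\]
In the last step we used that, for each $p$, the set $Z$ meets $J_0$ in length $O(\eta)$.

\step2 The singular kernel.\\
In $\iint_A|k'|\Uc$, the region $|y-y'|\le\eta^2$ contributes $O(\eta^2|A|)$. In the remaining region, we use
\[|k'(y)|\lesssim|k'(y)|^{1/2}|k'(y')|^{1/2}+|y-y'|^{1/2}.\]
The kernels $(|z|+\eta^2)^{-1}e^{-|z|/C}$ and $|z|^{-1/2}e^{-|z|/C}$ have integrals $O(L)$ and $O(1)$. Young's convolution inequality thus gives the bound $C(L\int\tilde m^2+\int m^2)$, and Step~1 applies.
\end{proof}

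\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Let $h$ be the mean-zero periodic function with $h'=\int_\T\frac1d-\frac1d$, so that $|h|\lesssim L$. Let $0\le\zeta_1\in C_c^\infty(\R\setminus\{0\})$ be equal to $1$ for $c_0\le|\phi|\le R+1$. For a constant $K\ge1$ to be chosen, set
\[W:=1+K\eta\,\zeta_1(\phi)h(p),\qquad\Ec:=\eta^{7/6}+\iint\mu_\eta W|\Psi||\delta|+\tfrac12\int_JV^2.\]
For small $\eta$ we have $\frac12\le W\le2$, and $\Ec\simeq\Hc$ by~\eqref{eq:A}. In Steps~1--3, the constants $C$ do not depend on $K$.

\step1 The vorticity part.\\
On the support of $\zeta_1(\phi)$ we have $\beta\simeq1$. Hence
\[DW\le-\frac{K\eta}{Cd}\one_{J_0}+CK\eta L.\]
The compactly supported function $|\Psi||\delta|=\Psi_+-\chi\Psi$ satisfies $D(|\Psi||\delta|)=-\delta\,D\Psi$. Therefore
\[\frac d{dT}\iint\mu_\eta W|\Psi||\delta|\le-\frac KC\eta\Dc+CK\eta L\Hc-\iint W\delta\,D\Psi.\]
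We insert Lemma~\ref{lem:DPsi}. By~\eqref{eq:far} we have $\rho\delta=-|\rho||\delta|$, so the term $-\rho E_0$ absorbs the first term in the bound on $\mathcal R$. As $m\le1$, H\"older's inequality and~\eqref{eq:A} give
\[\eta^2\int\nu m\lesssim\eta^2\sup_j\|m\|_{\Ld^3(j,j+1)}\lesssim\eta^2\Hc^{1/6}\le\eta^{13/6}\le\eta\Hc.\]
The other terms of $\mathcal R$ are bounded by Lemma~\ref{lem:quad} and~\eqref{eq:A}. Moreover, $W-1$ is supported in two bounded intervals in $X$, so $\int_J\int_\T|W-1||V||\delta|\lesssim K\eta L\Hc$. We obtain
\begin{equation}\label{eq:kin}
\frac d{dT}\iint\mu_\eta W|\Psi||\delta|\le\int_J\int_\T(1-\sigma\mu)V\delta+\Big(C-\frac KC\Big)\eta\Dc+CK\eta L\Hc.
\end{equation}

\step2 The field part.\\
Since the endpoints of $J$ move with speeds $\sigma_\pm$,
\[\frac d{dT}\tfrac12\int_JV^2=\int_JV(\partial_T+\sigma\partial_X)V+\tfrac12\int_JV^2\partial_X\sigma,\]
and $|\partial_X\sigma|\lesssim\eta L$. We insert~\eqref{eq:V}. By~\eqref{eq:green} and Lemma~\ref{lem:apriori}, we have $\int_J\int_\T(|n|+|\partial_pG|)\lesssim1$, so the terms of order $\eta^2$ contribute $O(\eta^{5/2})$.

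For the residual~\eqref{eq:r}, let $r_2:=\int_0^zr_1$. It is periodic in $z$, it is $O(E_0)$, and
\[\eta r_1=\eta^2\Big(\frac d{dX}r_2-\partial_Yr_2\Big).\]
Integrating by parts and using~\eqref{eq:gauss}, we get
\[\Big|\int_JVr\Big|\lesssim\eta^2\Big(\|V\|_{\Ld^\infty(J)}+\int_JE_0|\partial_XV|\Big)\lesssim\eta^{5/2}.\]
Thus
\begin{equation}\label{eq:field}
\frac d{dT}\tfrac12\int_JV^2\le-\int_J\int_\T(1-\sigma\mu)V(\chi-\chi_a)+C\eta L\Hc.
\end{equation}

\step3 Proof that
\begin{equation}\label{eq:couple}
\int_J\int_\T|V|\,|\delta-(\chi-\chi_a)|\lesssim\eta\Hc.
\end{equation}
The difference equals $\one_{\Psi_a>0}-\one_{\Psi>0}$. It is supported in $Z$, where $\rho=\Lambda=0$. By~\eqref{eq:Psi2}, it is thus supported in
\[\{|\Psi_a|\le C(\eta|V|+\eta^2E_0)\}.\]
For $X\notin J_0$, this set lies in $U$, where $|\partial_p\Psi_a|\gtrsim1$. The contribution is at most $C\int_J(\eta V^2+\eta^2E_0|V|)\lesssim\eta\Hc$. For $X\in J_0$, we have, away from the support of $\rho$,
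\[\partial_p\Psi_a=-k'+O(\eta),\qquad\partial_X\Psi_a=\phi'(Y+\eta\sigma M)(k'+\sigma\mu).\]
So the relevant range of $p$ splits into finitely many intervals, on each of which one of these two derivatives is bounded away from zero. The set therefore has area $O(\eta\sqrt\Hc)$ above $J_0$, and~\eqref{eq:couple} follows from $|V|\lesssim\sqrt\Hc$.

\step4 Closing the estimate.\\
Fix $K$ so that the coefficient of $\Dc$ in~\eqref{eq:kin} is negative. Adding~\eqref{eq:kin} and~\eqref{eq:field} and using~\eqref{eq:couple}, we get $\frac d{dT}\Ec\le C_2\eta L\,\Ec$ for some $C_2\ge1$. By Lemma~\ref{lem:apriori} and Gr\"onwall's inequality, as long as $\Hc\le\eta$,
\[\Hc(T_0+t/\eta)\lesssim\eta^{7/6}e^{C_2Lt}=\eta^{7/6-C_2t}.\]
For $t\le t_0:=1/(12C_2)$ and small $\eta$, this gives $\Hc\le\eta/2$. By continuity, $\Hc\le\eta$ holds on all of $[T_0,T_0+t_0/\eta]$. The proposition now follows from Lemma~\ref{lem:apriori} and~\eqref{eq:Ea}, together with~\eqref{eq:gauss} for $|X|\ge C_0/\eta$.
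\end{proof}

\begin{thebibliography}{99}
\bibitem{AN1} G.~Alessandrini and V.~Nesi. Univalent $\sigma$-harmonic mappings. \emph{Arch. Ration. Mech. Anal.} 158, 2001.
\bibitem{AN2} G.~Alessandrini and V.~Nesi. Locally invertible $\sigma$-harmonic mappings. \emph{Rend. Mat. Appl.} 39, 2018.
\bibitem{Alinhac} S.~Alinhac. The null condition for quasilinear wave equations in two space dimensions~I. \emph{Invent. Math.} 145, 2001.
\bibitem{Arnold} V.~I. Arnold. On an a priori estimate in the theory of hydrodynamical stability. \emph{Izv. Vyssh. Uchebn. Zaved. Mat.}, no.~5, 1966.
\bibitem{BD} J.~Beichman and S.~Denisov. 2D Euler equation on the strip: stability of a rectangular patch. \emph{Comm. Partial Differential Equations} 42, 2017.
\bibitem{BGK} I.~B. Bernstein, J.~M. Greene, and M.~D. Kruskal. Exact nonlinear plasma oscillations. \emph{Phys. Rev.} 108, 1957.
\bibitem{BLM} V.~Bonnaillie-No\"el, C.~Lacave, and N.~Masmoudi. Permeability through a perforated domain for the incompressible 2D Euler equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32, 2015.
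\bibitem{Brenier} Y.~Brenier. Convergence of the Vlasov--Poisson system to the incompressible Euler equations. \emph{Comm. Partial Differential Equations} 25, 2000.
\bibitem{BGV} D.~Bresch and D.~G\'erard-Varet. On some homogenization problems from shallow water theory. \emph{Appl. Math. Lett.} 20, 2007.
\bibitem{Briane} M.~Briane. Homogenization of linear transport equations. A new approach. arXiv:1905.08985.
\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98, 1989.
\bibitem{DG} M.~Duerinckx and A.~Gloria. Homogenization of the 2D Euler system: lakes and porous media. arXiv:2409.01474.
\bibitem{E} W.~E. Homogenization of linear and nonlinear transport equations. \emph{Comm. Pure Appl. Math.} 45, 1992.
\bibitem{Feldman} W.~M. Feldman. Limit shapes of local minimizers for the Alt--Caffarelli energy functional in inhomogeneous media. arXiv:1810.05738.
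\bibitem{HLW} M.~Hillairet, C.~Lacave, and D.~Wu. A homogenized limit for the 2-dimensional Euler equations in a perforated domain. \emph{Anal. PDE} 15, 2022.
\bibitem{HouXin} T.~Y. Hou and X.~Xin. Homogenization of linear transport equations with oscillatory vector fields. \emph{SIAM J. Appl. Math.} 52, 1992.
\bibitem{JKO} V.~V. Jikov, S.~M. Kozlov, and O.~A. Oleinik. \emph{Homogenization of differential operators and integral functionals}. Springer, 1994.
\bibitem{LaM} C.~Lacave and N.~Masmoudi. Impermeability through a perforated domain for the incompressible two dimensional Euler equations. \emph{Arch. Ration. Mech. Anal.} 221, 2016.
\bibitem{LOT} C.~D. Levermore, M.~Oliver, and E.~S. Titi. Global well-posedness for the lake equations. \emph{Phys. D} 98, 1996.
\bibitem{LM} P.-L. Lions and N.~Masmoudi. Homogenization of the Euler system in a 2D porous medium. \emph{J. Math. Pures Appl.} 84, 2005.
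\bibitem{MP} A.~Mikeli\'c and L.~Paoli. Homogenization of the inviscid incompressible fluid flow through a 2D porous medium. \emph{Proc. Amer. Math. Soc.} 127, 1999.
\bibitem{Talenti} G.~Talenti. Equazioni lineari ellittiche in due variabili. \emph{Matematiche (Catania)} 21, 1966.
\bibitem{Tartar} L.~Tartar. Nonlocal effects induced by homogenization. In \emph{Partial differential equations and the calculus of variations}, Vol.~II. Birkh\"auser, 1989.
\bibitem{WP} Y.~H. Wan and M.~Pulvirenti. Nonlinear stability of circular vortex patches. \emph{Comm. Math. Phys.} 99, 1985.
\bibitem{Yud} V.~I. Yudovich. Non-stationary flows of an ideal incompressible fluid. \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3, 1963.
\end{thebibliography}

\end{document}
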